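\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fourier Multipliers and Fractal Boundaries]{Blow-ups of Fourier Multipliers\\ and Domains with Fractal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets in $\R^n$ whose characteristic function is an $L^p$ Fourier multiplier for some $p\ne2$, without assuming that the boundary has tangent planes. We prove that if such a set satisfies the two-sided corkscrew condition, then its boundary has dimension $n-1$. In particular, no quasidisc with boundary of dimension greater than one defines a multiplier. We deduce this from a stratification theorem which holds for every $L^p$ multiplier: the points at which no blow-up is invariant under a subspace of dimension $k+1$ form a set of packing dimension at most $k$. We also construct an open subset of the line which defines a multiplier for all $1<p<\infty$ and whose essential boundary has Hausdorff dimension one. More precisely, no Hausdorff measure finer than length can be used in the theorem of V.~Lebedev and A.~Olevskii on idempotent multipliers.
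\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, let $M_p(\R^n)$ be the algebra of functions $m\in L^\infty(\R^n)$ for which the operator $T_m$ given by $\widehat{T_mf}=m\hat f$ is bounded on $L^p(\R^n)$, and let $\|m\|_{M_p}$ be the norm of $T_m$. The idempotents of this algebra are characteristic functions $\one_\Omega$, and their description for $p\neq2$ is an old problem. When $\Omega$ is a bounded neighborhood of the origin, $\one_\Omega\in M_p(\R^n)$ means that the partial Fourier integrals over the dilates of $\Omega$ converge in $L^p$.

By the theorem of M.~Riesz, polytopes define multipliers for all $1<p<\infty$. So do some polygons with infinitely many sides, see \cite{CF}. On the other hand, C.~Fefferman \cite{F} proved that for $n\ge2$ the ball does so only when $p=2$. His argument is based on the abundance of tangent directions, and it shows that a $C^1$ boundary has to be locally flat. See the work of J.~Parcet, M.~de la Salle, and E.~Tablate \cite{PST} for far-reaching extensions.

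Much less is known in the absence of tangent planes. The \emph{essential boundary} $\partial_eE$ of a measurable set $E$ consists of the points all of whose neighborhoods meet both $E$ and its complement in sets of positive measure. V.~Lebedev and A.~Olevskii (\cite{LO1}, see also \cite{LO2}) proved that if $\one_E\in M_p(\R^n)$, $p\ne2$, then $E$ is open up to a null set. The same holds for the complement, and so $\partial_eE$ has Lebesgue measure zero. This leaves open the case of fractal domains, whose boundary has dimension $s$ strictly between $n-1$ and $n$. The elementary necessary condition $\widehat{\one_\Omega}\in L^p$ does not decide it, since it is satisfied whenever $p>2n/(2n-s)$, where $s$ is the upper Minkowski dimension \cite[Remark 1]{L1}. In this paper we settle this case for the following standard class of sets.

\begin{definition}
A non-empty bounded open set $\Omega\subset\R^n$ is a \emph{corkscrew set} if there exists $c>0$ such that for any $\xi\in\partial\Omega$ and $0<r\le\operatorname{diam}\Omega$,
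\begin{equation}\label{cork}
\text{both $B(\xi,r)\cap\Omega$ and $B(\xi,r)\setminus\Omega$ contain a ball of radius $cr$.}
\end{equation}
\end{definition}

This class contains the bounded non-tangentially accessible domains and the \emph{quasiballs}, that is, the images of the unit ball under quasiconformal homeomorphisms of $\R^n$, $n\ge 2$. Our first result says that a fractal boundary is an obstruction for every $p\ne2$.

\begin{theorem}\label{domain}
Let $\Omega\subset\R^n$ be a corkscrew set such that $\one_\Omega\in M_p(\R^n)$ for some $p\ne2$. Then for any $\sigma>n-1$ there exists $C>0$ such that for all $x\in\R^n$ and $0<r<R$, the set $\partial\Omega\cap B(x,R)$ can be covered by $C(R/r)^\sigma$ balls of radius $r$. In particular, the Hausdorff, Minkowski and Assouad dimensions of $\partial\Omega$ are all equal to $n-1$.
\end{theorem}

This is a consequence of a property shared by all multipliers. Given $m\in L^\infty(\R^n)$, we write
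\[
\tau_hm(y)=m(y+h),\qquad m_{\xi,r}(y)=m(\xi+ry),\qquad h,\xi\in\R^n,\ r>0.
\]

\begin{definition}
A \emph{blow-up} of $m$ at $\xi$ is a weak$^*$ limit in $L^\infty(\R^n)$ of a sequence $m_{\xi,r_j}$ with $r_j\to0$. A function $u\in L^\infty(\R^n)$ is \emph{$k$-symmetric} if $\tau_vu=u$ for all $v$ in some subspace of dimension $k$. For $0\le k\le n-1$, we denote by $S_k(m)$ the set of points at which no blow-up of $m$ is $(k+1)$-symmetric.
\end{definition}

Thus $S_{n-1}(m)$ is the set of points at which $m$ has no constant blow-up. When $m$ is the characteristic function of a cube, $S_k(m)$ is the union of its closed $k$-dimensional faces. In terms of dimension, no multiplier is worse than that.

\begin{theorem}\label{strat}
Let $m\in M_p(\R^n)$ for some $p\neq2$ and let $0\le k\le n-1$. Then the packing dimension of $S_k(m)$, and hence its Hausdorff dimension, is at most $k$.
\end{theorem}

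The statement is modelled on the Federer--Almgren stratification of minimal surfaces and harmonic maps, see \cite{W}. In that theory the symmetry of blow-ups comes from a monotonicity formula, while here it comes from the $L^p$ bound alone. We actually prove a uniform estimate, analogous to the quantitative stratification of J.~Cheeger and A.~Naber \cite{CN}. Its proof is by compactness and gives no explicit value of the constant.

\begin{theorem}\label{quant}
Let $1<p<\infty$, $p\neq2$, $K>0$, $0\le k\le n-1$ and $\sigma>k$. Let $\F$ be a weak$^*$ compact subset of $L^\infty(\R^n)$ containing no $(k+1)$-symmetric function. Then there exists $C>0$ such that whenever $\|m\|_{M_p}\le K$ and $0<r\le1$, the set
\[
X(m,r):=\{\xi\in[0,1)^n:\ m_{\xi,\rho}\in\F\ \text{for all } r\le\rho\le1\}
\]
can be covered by $Cr^{-\sigma}$ balls of radius $r$.
\end{theorem}

Restrictions on the size of singular sets were previously obtained under the assumption that a whole class of symbols consists of multipliers. P.~Sj\"ogren and P.~Sj\"olin \cite{SS} showed that symmetric Cantor sets do not have the Littlewood--Paley property $\mathrm{LP}(p)$ for $p\ne2$, and V.~Lebedev \cite{L2} proved that $\mathrm{LP}(p)$ sets, $1<p<2$, have dimension at most $2-2/p$. See also \cite{HK} and \cite{BCD}. In those results one is free to choose signs on the complementary intervals. There is no such freedom in Theorems~\ref{strat} and \ref{quant}, which concern a single symbol.

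We mention two geometric consequences of Theorem~\ref{strat}, corresponding to $k=n-1$ and $k=n-2$.

\begin{corollary}\label{geom}
Let $\Omega\subset\R^n$ be a measurable set such that $\one_\Omega\in M_p(\R^n)$ for some $p\ne2$.
\begin{itemize}
\item[{\rm (a)}] The points $\xi$ at which \eqref{cork} holds for some $c=c(\xi)>0$ and all sufficiently small $r$ form a set of packing dimension at most $n-1$.
\item[{\rm (b)}] If $\Omega$ is a quasiball, then for every $\xi\in\partial\Omega$ outside a set of packing dimension at most $n-2$, there exist $r_j\to0$ such that $(\Omega-\xi)/r_j$ converges locally in measure to a half-space.
\end{itemize}
\end{corollary}

It is natural to ask whether Theorem~\ref{domain} holds for the essential boundary of an arbitrary set. Our last result shows that it does not, and that in this generality the theorem of Lebedev and Olevskii is optimal. We denote by $\mathcal H^\psi$ the Hausdorff measure with gauge $\psi$.

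\begin{theorem}\label{sharp}
Let $\psi$ be a continuous increasing function on $[0,\infty)$ such that $\psi(0)=0$ and $\lim_{t\to0}\psi(t)/t=\infty$. Then there exists an open set $E\subset(0,1)$ such that $\one_E\in M_p(\R)$ for all $1<p<\infty$ and $\mathcal H^\psi(\partial_eE)>0$.
\end{theorem}

Our results do not amount to a description of the idempotents, even among Jordan domains. For instance, we do not know the answer to the following question.

\begin{question}
Let $\Omega\subset\R^2$ be a quasidisc with $\one_\Omega\in M_p(\R^2)$ for some $p\ne2$. Must $\partial\Omega$ have finite length?
\end{question}

In Section~\ref{cubes} we show that a multiplier which is small on a combinatorial cube of large dimension is also small on a long arithmetic progression. This is used in Section~\ref{recur} to prove that recurrent multipliers look periodic at large scales. Theorem~\ref{quant} is proved in Section~\ref{main}, and Theorems~\ref{domain} and \ref{strat} and Corollary~\ref{geom} are deduced from it in Section~\ref{conseq}. Section~\ref{constr}, which is independent of the previous ones, contains the proof of Theorem~\ref{sharp}. In Section~\ref{examples} we apply our results to some classical domains and discuss their sharpness.

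\section{Cubes and Arithmetic Progressions}\label{cubes}

By duality and interpolation, it is enough to prove Theorems~\ref{domain}, \ref{strat} and \ref{quant} when $1<p<2$. We fix such a $p$ until the end of Section~\ref{conseq}.

We recall some standard facts, see \cite{EG}. The algebra $M_p(\R^n)$ is closed under complex conjugation, and $\|m\|_\infty\le\|m\|_{M_p}=\|m_{\xi,r}\|_{M_p}$. If $\varphi\in L^1(\R^n)$, then $m*\varphi$ is continuous and $\|m*\varphi\|_{M_p}\le\|\varphi\|_1\|m\|_{M_p}$. The ball
\[
\B_K:=\{m:\ \|m\|_{M_p}\le K\}
\]
is defined by the inequalities $|\int m\hat f\,\overline{\hat g}|\le K\|f\|_p\|g\|_{p'}$ for Schwartz functions $f,g$. Hence it is compact and metrizable in the weak$^*$ topology of $L^\infty$. We always use this topology on $\B_K$, and denote by $\dist$ a metric which induces it. Since translations and dilations act continuously on $L^1$, the map $(m,\xi,r)\mapsto m_{\xi,r}$ is jointly continuous from $\B_K\times\R^n\times(0,\infty)$ to $\B_K$.

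Let $\T$ be the unit circle with normalized Lebesgue measure, let $M_p(\Z^d)$ be the algebra of multipliers of $L^p(\T^d)$, and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. The closed balls of $M_p(\Z^d)$ are stable under averages and pointwise limits. We will use the restriction theorem of K.~de Leeuw in the following form, see \cite{dL} and \cite[Appendix B]{EG}.

\begin{theorem}\label{deleeuw}
Let $u\in M_p(\R^n)$ be continuous and let $x,H_1,\dots,H_d\in\R^n$. Then $a(t)=u(x+t_1H_1+\dots+t_dH_d)$, $t\in\Z^d$, satisfies $\|a\|_{M_p(\Z^d)}\le\|u\|_{M_p}$.
\end{theorem}

Testing a multiplier on products of binomials is the usual way of showing that Littlewood--Paley sets contain no large cubes, see \cite{SS}, \cite{HK} and \cite[Lemma 4]{L2}. In the next lemma we perturb one factor of such a product at a time.

\begin{lemma}\label{cube}
For any integer $N\ge1$ there exists $C=C(p,N)$ with the following property. If $d\ge1$ and $a\in M_p(\Z^d)$ is non-negative, then there exist $1\le j\le d$ and $s\in\{0,1\}^d$ with $s_j=0$ such that
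\[
\sum_{|t|\le N}a(s+te_j)\le C\Big(\max_{\{0,1\}^d}a+d^{-1/2}\|a\|_{M_p(\Z^d)}\Big).
\]
\end{lemma}

\begin{proof}
For $0<\delta<1$ let $f(z)=c(1+\delta z)$, $z\in\T$, where $c>0$ is chosen so that $\|f\|_p=1$. Put
\[
g:=|f|^{p-2}f=c^{p-1}(1+\delta z)^{p/2}(1+\delta\bar z)^{p/2-1}.
\]
Then $\|g\|_{p'}=1$ and $f\bar g=|f|^p$. The Fourier coefficients of $g$ are real, and as $\delta\to0$,
\[
\hat g(t)=c^{p-1}\delta^{|t|}\big(b_t+O(\delta^2)\big),\qquad
b_t=\begin{cases}\binom{p/2}{t},&t\ge0,\\[1mm] \binom{p/2-1}{-t},&t<0.\end{cases}
\]
Since $0<p/2<1$, no $b_t$ vanishes, and $b_0,b_1>0$. We fix $\delta$ so small that $\hat g(t)\ne0$ for $|t|\le N$ and the numbers $\pi_l:=\hat f(l)\hat g(l)$, $l=0,1$, are positive. Note that $\pi_0+\pi_1=\int f\bar g=1$.

For $|t|\le N$ consider the bounded function
\[
\phi_t(z)=\frac{z^t}{\hat g(t)f(z)}-1,\qquad z\in\T,
\]
which satisfies $\int_\T\phi_t|f|^p=\hat g(t)^{-1}\int_\T z^t\bar g-1=0$. On $\T^d$ define
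\[
F(z)=\prod_{j=1}^df(z_j),\qquad G(z)=\prod_{j=1}^dg(z_j),\qquad\Phi_t(z)=F(z)\sum_{j=1}^d\phi_t(z_j).
\]
With respect to the probability measure with density $|F|^p$, the functions $\phi_t(z_j)$ are independent and have mean zero. As $p<2$, we get
\begin{equation}\label{lln}
\|\Phi_t\|_p\le\Big(\int_{\T^d}\Big|\sum_{j=1}^d\phi_t(z_j)\Big|^2|F|^p\Big)^{1/2}\le\sqrt d\,\|\phi_t\|_\infty .
\end{equation}
Now consider the weighted averages
\[
A=\sum_{s\in\{0,1\}^d}a(s)\prod_{i}\pi_{s_i},\qquad
A_j(t)=\sum_{s\in\{0,1\}^d,\ s_j=0}a(s+te_j)\prod_{i\ne j}\pi_{s_i}.
\]
By Parseval's identity, $\int T_a\Phi_t\,\overline G=\sum_j(A_j(t)-A)$. Since $\|G\|_{p'}=1$, estimate \eqref{lln} gives
\[
\frac1d\sum_{j=1}^dA_j(t)\le A+d^{-1/2}\|\phi_t\|_\infty\|a\|_{M_p(\Z^d)}.
\]
We add these inequalities over $|t|\le N$. The left-hand side becomes a convex combination of the sums $\sum_{|t|\le N}a(s+te_j)$, and the smallest of them satisfies the required bound.
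\end{proof}

The return times of a recurrent point contain cubes of any dimension, as in H.~Furstenberg's treatment of IP-sets \cite{Fu1}. Lemma~\ref{cube} shows that for a multiplier they also contain long progressions with the same steps.

\begin{lemma}\label{prog}
Let $\omega\in\B_K$ and $h_i\in\R^n$ satisfy $\tau_{h_i}\omega\to\omega$. Then for any neighborhood $U$ of $\omega$ in $\B_K$ and any integer $N\ge1$, there exists $x\in\R^n$ such that for infinitely many $i$,
\[
\tau_{x+th_i}\omega\in U,\qquad t\in\Z,\ |t|\le N.
\]
\end{lemma}

\begin{proof}
There exist $\eps>0$ and $\varphi_1,\dots,\varphi_L\in L^1(\R^n)$ such that $\tau_\xi\omega\in U$ whenever $u(\xi)<\eps$, where
\[
u(\xi):=\sum_{l=1}^L\Big|\int(\tau_\xi\omega-\omega)\varphi_l\Big|^2 .
\]
The function $u$ is continuous, non-negative, and belongs to $M_p(\R^n)$. Moreover,
\begin{equation}\label{ret}
u(0)=0,\qquad\lim_{i\to\infty}u(\xi+h_i)=u(\xi),\quad\xi\in\R^n.
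\end{equation}
If the conclusion fails, then
\begin{equation}\label{fail}
\liminf_{i\to\infty}\sum_{|t|\le N}u(x+th_i)\ge\eps,\qquad x\in\R^n.
\end{equation}

Fix $\eta>0$. We claim that for every $d\ge0$ there exist $H_1,\dots,H_d\in\R^n$ such that, with $s\cdot H=\sum_js_jH_j$, we have for all $s\in\{0,1\}^d$
\begin{equation}\label{indcube}
u(s\cdot H)<\eta,\quad\text{and}\quad\sum_{|t|\le N}u(s\cdot H+tH_j)>\frac\eps2\ \text{ whenever } s_j=0.
\end{equation}
For $d=0$ this only says that $u(0)<\eta$. Given $H_1,\dots,H_{d-1}$, take $H_d=h_i$ with $i$ large. The inequalities with $j=d$ follow from \eqref{fail}. Each of the others is either one of the inequalities of the previous step, or is obtained from one of them by adding $h_i$ to all the arguments of $u$, and then it holds by \eqref{ret}. This proves the claim.

Apply Lemma~\ref{cube} to $a(s)=u(s\cdot H)$, $s\in\Z^d$. By \eqref{indcube} and Theorem~\ref{deleeuw},
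\[
\eps/2\le C(p,N)\big(\eta+d^{-1/2}\|u\|_{M_p}\big),
\]
which is false if $\eta$ is small and $d$ is large.
\end{proof}

\section{Recurrence and Periodicity}\label{recur}

The following result is the source of all the symmetries in Theorem~\ref{strat}. Its hypothesis says that $h_i$ is an approximate period of $\omega$ on bounded sets. Its conclusion says that this remains true, in the weak sense, at distances comparable with $|h_i|$.

\begin{proposition}\label{period}
Let $\omega,\beta\in\B_K$, $h_i,v\in\R^n$ and $R_i\to\infty$ be such that
\[
\tau_{h_i}\omega\to\omega,\qquad h_i/R_i\to v,\qquad\omega_{0,R_i}\to\beta.
\]
Then $\tau_v\beta=\beta$.
\end{proposition}

Fix a non-negative $\varphi\in L^1(\R^n)$ with integral $1$, and put
\[
\gamma(t)=\int\beta(tv+y)\varphi(y)\,dy,\qquad t\in\Z.
\]
Since $\varphi$ is arbitrary, it suffices to show that $\gamma$ is constant. We first find arbitrarily many independent copies of $\gamma$ inside a multiplier of norm at most $K$.

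\begin{lemma}\label{copies}
For any $d\ge1$ there exists $a\in M_p(\Z^d\times\Z^d)$ of norm at most $K$ such that
\[
a(t,e_j)=\gamma(t_j),\qquad t\in\Z^d,\ 1\le j\le d.
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge1$. By induction on $d$ we construct $x_j,H_j\in\R^n$ and $\rho_j>0$ such that, with $P_d(t)=\sum_{j\le d}(x_j+t_jH_j)$,
\begin{equation}\label{tower}
\Big|\int\omega\big(P_d(t)+\rho_jy\big)\varphi(y)\,dy-\gamma(t_j)\Big|<\frac1N
\end{equation}
for all $t\in\{-N,\dots,N\}^d$ and $1\le j\le d$.

There is nothing to do for $d=0$. Suppose that the construction has been done for $d-1$, and let $U$ be the set of functions in $\B_K$ which can replace $\omega$ in the inequalities of that step. It is an open neighborhood of $\omega$. Let $x_d$ be the point given by Lemma~\ref{prog}, and take $H_d=h_i$, $\rho_d=R_i$, where $i$ is one of the infinitely many indices provided by that lemma. Since $\tau_{x_d+t_dH_d}\omega\in U$ for $|t_d|\le N$, we have \eqref{tower} for $j<d$. For $j=d$, the integral in \eqref{tower} equals
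\[
\int\omega_{0,R_i}(w_i+y)\varphi(y)\,dy,\qquad w_i=\frac{P_{d-1}(t_1,\dots,t_{d-1})+x_d+t_dh_i}{R_i}.
\]
As $i\to\infty$ we have $w_i\to t_dv$, so this integral tends to $\gamma(t_d)$. A sufficiently large $i$ therefore completes the inductive step.

Convolving $\omega$ with a non-negative approximate identity, we obtain a continuous $\tilde\omega\in\B_K$ which still satisfies \eqref{tower}. For $t,s\in\Z^d$ put
\[
a_N(t,s)=\int_{(\R^n)^d}\tilde\omega\Big(P_d(t)+\sum_{j=1}^ds_j\rho_jy_j\Big)\prod_{j=1}^d\varphi(y_j)\,dy_1\cdots dy_d .
\]
By Theorem~\ref{deleeuw}, $a_N$ is an average of multipliers of norm at most $K$, and so its norm is at most $K$. By \eqref{tower}, $|a_N(t,e_j)-\gamma(t_j)|<1/N$ for $t\in\{-N,\dots,N\}^d$. Any pointwise limit of a subsequence of $\{a_N\}$ has the required properties.
\end{proof}

In the argument below the second group of variables plays the role of the random signs in Y.~Meyer's lemma \cite{F}.

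\begin{proof}[Proof of Proposition~\ref{period}]
Let $A\subset\T$ be a set of positive measure and let $d\ge1$. We apply the multiplier $a$ of Lemma~\ref{copies} to
\[
F(z,w)=(w_1+\dots+w_d)\prod_{i=1}^d\one_A(z_i),\qquad(z,w)\in\T^d\times\T^d.
\]
Since $p<2$, we have $\|F\|_p^p\le d^{p/2}|A|^d$. The bounded sequence $\gamma$ defines an operator $T_\gamma$ on $L^2(\T)$, and comparing Fourier coefficients we see that
\[
T_aF(z,w)=\sum_{j=1}^dw_j\,(T_\gamma\one_A)(z_j)\prod_{i\ne j}\one_A(z_i).
\]
On the set where $z_j\notin A$ and $z_i\in A$ for all $i\ne j$, only the $j$-th term can be different from zero. These $d$ sets are disjoint, and hence
\[
d\,|A|^{d-1}\int_{\T\setminus A}|T_\gamma\one_A|^p\le\|T_aF\|_p^p\le K^pd^{p/2}|A|^d .
\]
Dividing by $d|A|^{d-1}$ and letting $d\to\infty$, we find that $T_\gamma\one_A=0$ almost everywhere on $\T\setminus A$. This is also true, trivially, when $|A|=0$. Applying it to the complement, we get
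\[
T_\gamma\one_A=\gamma(0)-T_\gamma\one_{\T\setminus A}=\gamma(0)\quad\text{almost everywhere on }A.
\]
Thus $T_\gamma\one_A=\gamma(0)\one_A$ for every measurable set $A$. So $T_\gamma$ is a multiple of the identity and $\gamma$ is constant.
\end{proof}

\section{Proof of Theorem \ref{quant}}\label{main}

Assuming that the theorem fails, we will produce a multiplier which is recurrent in $k+1$ independent directions. We do this by passing to a limit of empirical measures on rescaled copies of $m$, in the spirit of Furstenberg's correspondence principle \cite{Fu1,Fu2}.

Let $b\ge2$ be an integer. For $Y\subset\R^n$, let $N_j(Y)$ be the number of half-open $b$-adic cubes of side $b^{-j}$ which meet $Y$. A \emph{frame of size} $R>0$ is a tuple $h=(h_1,\dots,h_{k+1})$ of vectors in $\R^n$ such that, for every $l$, we have $|h_l|\le R$ and the distance from $h_l$ to the linear span of $h_1,\dots,h_{l-1}$ is at least $R/b$. For $l=1$ the span is $\{0\}$. The frames of a given size form a compact set, and the vectors of a frame are linearly independent. We say that $\xi\in Y$ \emph{carries the frame $h$ in $Y$} if $\xi+h_l\in Y$ for all $l$.

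\begin{lemma}\label{flat}
There exists a constant $C_n$, depending only on $n$, such that if no point of $Y$ carries a frame of size $\sqrt n\,b^{-j}$ in $Y$, then $N_{j+1}(Y)\le C_nb^kN_j(Y)$.
\end{lemma}

\begin{proof}
Let $Q$ be a $b$-adic cube of side $b^{-j}$, let $R=\sqrt n\,b^{-j}$ be its diameter, and let $\xi\in Y\cap Q$. As long as it is possible, choose points $\xi+h_l\in Y\cap Q$, $l=1,2,\dots$, with $h_l$ at distance at least $R/b$ from the span of the preceding vectors. By assumption, at most $k$ points can be chosen. Hence $Y\cap Q$ lies within distance $R/b$ of a $k$-dimensional disc of radius $R$, and it meets at most $C_nb^k$ of the $b$-adic cubes of side $b^{-j-1}$.
\end{proof}

From now on we fix $b$ so large that $C_nb^k\le b^\sigma/2$.

\begin{proposition}\label{recurrent}
Let $\F$ be a weak$^*$ compact subset of $L^\infty(\R^n)$, and suppose that
\begin{equation}\label{unbdd}
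\sup\big\{b^{-\sigma L}N_L\big(X(m,b^{-L})\big):\ m\in\B_K,\ L\ge0\big\}=\infty .
\end{equation}
Then there exist $\omega\in\B_K$ and frames $h^i$ of sizes $R_i\to\infty$ such that $\omega_{0,R}\in\F$ for all $R\ge1$, and
\[
\lim_{i\to\infty}\tau_{h^i_l}\omega=\omega,\qquad1\le l\le k+1.
\]
\end{proposition}

\begin{proof}
Choose $m^\nu\in\B_K$ and $L_\nu$ such that the sets $X_\nu=X(m^\nu,b^{-L_\nu})$ satisfy $b^{-\sigma L_\nu}N_{L_\nu}(X_\nu)\to\infty$. Keeping $X_\nu$ fixed, replace $L_\nu$ by an index $j\in\{0,\dots,L_\nu\}$ at which $b^{-\sigma j}N_j(X_\nu)$ is largest. We still have $X_\nu\subset X(m^\nu,b^{-L_\nu})$, and $L_\nu\to\infty$ because $N_j(X_\nu)\le b^{nj}$. Next, keep only one point of $X_\nu$ in each $b$-adic cube of side $b^{-L_\nu}$ which it meets. This does not change $N_j(X_\nu)$ for $j\le L_\nu$, so by the choice of $L_\nu$,
\begin{equation}\label{record}
N_{L_\nu-t}(X_\nu)\le b^{-\sigma t}\,\#X_\nu,\qquad0\le t\le L_\nu .
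\end{equation}

Put $r_\nu=b^{-L_\nu}$, and let $\mu_\nu$ be the image of the uniform probability measure on $X_\nu$ under the map $\xi\mapsto m^\nu_{\xi,r_\nu}\in\B_K$. After passing to a subsequence, $\mu_\nu$ converges weakly to a probability measure $\mu$ on $\B_K$. Let $S$ be its support. For $R\ge1$ the closed set $\{\omega\in\B_K:\omega_{0,R}\in\F\}$ has full $\mu_\nu$-measure as soon as $Rr_\nu\le1$. Therefore
\begin{equation}\label{inF}
\omega_{0,R}\in\F,\qquad\omega\in S,\ R\ge1 .
\end{equation}

\medskip
\noindent{\bf Claim.} Let $W\subset\B_K$ be an open set which meets $S$, and let $s\ge1$ be an integer. Then there exist $\omega\in S\cap\overline W$ and a frame $h$ of size at least $b^s$ such that $\tau_{h_l}\omega\in\overline W$ for all $l$.

\medskip
\noindent{\it Proof of the Claim.} Since $\mu(W)>0$, we can fix an integer $t>s$ such that $b^{ns}2^{s-t}\le\mu(W)/2$. Let $Z$ be the set of those $\omega\in\overline W$ for which there is a frame $h$ of one of the sizes $\sqrt n\,b^j$, $s<j\le t$, with $\tau_{h_l}\omega\in\overline W$ for all $l$. These frames form a compact set, so $Z$ is closed. It suffices to show that $\mu(Z)>0$.

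Take $\nu$ with $L_\nu\ge t$, and let $X'_\nu=\{\xi\in X_\nu:m^\nu_{\xi,r_\nu}\in W\}$. Let $Y_\nu$ be the set of points of $X'_\nu$ which carry in $X'_\nu$ no frame of any of the sizes $\sqrt n\,b^jr_\nu$, $s<j\le t$. We apply Lemma~\ref{flat} to $Y_\nu$ at the levels $L_\nu-t,\dots,L_\nu-s-1$, and then use \eqref{record}:
\[
\#Y_\nu\le b^{ns}N_{L_\nu-s}(Y_\nu)\le b^{ns}\Big(\frac{b^\sigma}2\Big)^{t-s}N_{L_\nu-t}(Y_\nu)\le b^{ns}2^{s-t}\,\#X_\nu .
\]
If $\xi\in X'_\nu\setminus Y_\nu$, then $m^\nu_{\xi,r_\nu}\in Z$, because of the identity $\tau_{y/r}\,m_{\xi,r}=m_{\xi+y,r}$. Hence $\mu_\nu(Z)\ge\mu_\nu(W)-\mu(W)/2$. As $Z$ is closed and $W$ is open,
\[
\mu(Z)\ge\limsup_{\nu\to\infty}\mu_\nu(Z)\ge\liminf_{\nu\to\infty}\mu_\nu(W)-\frac{\mu(W)}2\ge\frac{\mu(W)}2>0,
\]
and the Claim follows.

\medskip
For $s\ge1$, let $G_s$ be the set of $\omega\in S$ for which there is a frame $h$ of size at least $b^s$ with $\dist(\tau_{h_l}\omega,\omega)<1/s$ for all $l$. This set is open in $S$. It is dense in $S$ by the Claim, applied to balls of radius less than $1/(2s)$ centered at points of $S$. By Baire's theorem there exists $\omega\in\bigcap_sG_s$. In view of \eqref{inF}, it has all the required properties.
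\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
If $b^{-L-1}<r\le b^{-L}$, then $X(m,r)\subset X(m,b^{-L})$. So if the theorem fails, then \eqref{unbdd} holds. Let $\omega$, $h^i$ and $R_i$ be given by Proposition~\ref{recurrent}. Passing to a subsequence, we may assume that $h^i/R_i$ converges to a frame $(v_1,\dots,v_{k+1})$ of size $1$, and that $\omega_{0,R_i}\to\beta\in\B_K$. By Proposition~\ref{period}, each $v_l$ is a period of $\beta$.

For every integer $j\ge1$ we have $\beta_{0,j}=\lim_i\omega_{0,jR_i}\in\F$. Let $u\in\F$ be the limit of a subsequence of $\{\beta_{0,j}\}$. Given $\lambda\in\R$, the function $\beta_{0,j}$ has the period $\lfloor j\lambda\rfloor v_l/j$, which tends to $\lambda v_l$. Hence $\tau_{\lambda v_l}u=u$ for all $\lambda$ and $l$. Since the vectors $v_l$ are linearly independent, $u$ is $(k+1)$-symmetric, contrary to the assumption on $\F$.
\end{proof}

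\section{Proofs of Theorems \ref{domain} and \ref{strat}}\label{conseq}

We have $(m_{x,R})_{\xi,\rho}=m_{x+R\xi,R\rho}$. Applying Theorem~\ref{quant} to $m_{x,R}$, we see that under its hypotheses, for any cube $Q=x+[0,R)^n$ and $0<r\le R$, the set
\begin{equation}\label{scaled}
\{\xi\in Q:\ m_{\xi,\rho}\in\F\ \text{for all }0<\rho\le R\}
\end{equation}
can be covered by $C(R/r)^\sigma$ balls of radius $r$.

\begin{proof}[Proof of Theorem~\ref{domain}]
Let $\F$ be the set of functions $u$ with $\|u\|_\infty\le1$ which equal $1$ almost everywhere on some ball of radius $c$ contained in $B(0,1)$, and vanish almost everywhere on another such ball. The centers of these balls range over a compact set, so $\F$ is weak$^*$ compact. It contains no constant, that is, no $n$-symmetric function. By \eqref{cork}, for $m=\one_\Omega$ and $R\le\operatorname{diam}\Omega$ the set \eqref{scaled} contains $\partial\Omega\cap Q$. This gives the covering estimate for $R\le\operatorname{diam}\Omega$, and hence for all $R$. Thus the Assouad dimension of $\partial\Omega$ is at most $n-1$. Its Hausdorff dimension is at least $n-1$, since the projection of $\partial\Omega$ onto a hyperplane contains that of $\Omega$.
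\end{proof}

\begin{proof}[Proof of Theorem~\ref{strat}]
Take $K>\|m\|_{M_p}$ and let $\Sigma$ be the set of $(k+1)$-symmetric elements of $\B_K$. It is closed, by the compactness of the Grassmannian and the joint continuity of translations. For $j\ge1$ put
\begin{gather*}
\F_j=\{u\in\B_K:\ \dist(u,\Sigma)\ge1/j\},\\
X_j=\{\xi\in\R^n:\ m_{\xi,\rho}\in\F_j\text{ for all }0<\rho\le1/j\}.
\end{gather*}
If $\xi\in S_k(m)$, then $\liminf_{\rho\to0}\dist(m_{\xi,\rho},\Sigma)>0$ by compactness. Hence $S_k(m)\subset\bigcup_jX_j$. By the estimate for \eqref{scaled}, the part of $X_j$ in any cube of side $1/j$ has upper Minkowski dimension at most $k$. A countable union of such sets has packing dimension at most $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geom}]
At a point as in (a), every blow-up of $\one_\Omega$ equals $1$ on a ball and $0$ on another one. So the point belongs to $S_{n-1}(\one_\Omega)$, and Theorem~\ref{strat} applies.

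To prove (b), write $\Omega=\Phi(B(0,1))$ with $\Phi$ quasiconformal, and let $\xi=\Phi(\zeta)$, $|\zeta|=1$, be a point outside $S_{n-2}(\one_\Omega)$. There exist $r_j\to0$ such that $(\one_\Omega)_{\xi,r_j}$ converges weak$^*$ to an $(n-1)$-symmetric function $u$. Choose $\rho_j\to0$ so that the maps
\[
\Phi_j(x)=\big(\Phi(\zeta+\rho_jx)-\xi\big)/r_j
\]
satisfy $\max_{|x|\le1}|\Phi_j(x)|=1$. By the compactness of normalized quasiconformal maps \cite{V}, we may assume that $\Phi_j\to\Psi$ and $\Phi_j^{-1}\to\Psi^{-1}$ locally uniformly, where $\Psi$ is a quasiconformal homeomorphism of $\R^n$. Let $H=\{x:x\cdot\zeta<0\}$. For $y$ outside the null set $\Psi(\partial H)$,
\[
\one_\Omega(\xi+r_jy)=\one_{B(0,1)}\big(\zeta+\rho_j\Phi_j^{-1}(y)\big)\longrightarrow\one_{\Psi(H)}(y).
\]
So $u=\one_{\Psi(H)}$, and the convergence holds locally in measure. Now $\Psi(H)$ and $\Psi(-H)$ are the largest open sets on which $u$ equals almost everywhere $1$ and $0$, respectively. Hence both are invariant under translations along the same hyperplane. They are connected and disjoint and their union is dense, so they are half-spaces.
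\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{constr}

In this section $1<p<\infty$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$. Given positive numbers $N_1,N_2,\dots$, put $R_0=1$ and
\[
R_k(\xi)=\prod_{j=1}^k\cos^2(\pi N_j\xi),\qquad
\Delta_k(\xi)=R_{k-1}(\xi)-R_k(\xi)=R_{k-1}(\xi)\sin^2(\pi N_k\xi).
\]
The following lemma is an instance of G.-C.~Rota's dilation \cite{R}, used as in E.~M.~Stein's book \cite[Chapter IV]{St2}. We include the short argument.

\begin{lemma}\label{rota}
For any choice of signs we have $\|\sum_k\pm\Delta_k\|_{M_p}\le C_p$. Consequently,
\begin{equation}\label{sq}
\Big\|\Big(\sum_k|T_{\Delta_k}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,\qquad f\in L^p(\R).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta_k\ge0$ and $\sum_k\Delta_k\le1$, it suffices to consider sums over $k\le L$. On $\R\times\{-1,1\}^L$, with the product of Lebesgue measure and the uniform probability, let $X_k(x,\eps)=x+\frac12\sum_{j\le k}\eps_jN_j$. Let $\mathbb E_k$, $0\le k\le L$, be the conditional expectation with respect to the $\sigma$-algebra generated by $X_k,\eps_{k+1},\dots,\eps_L$. These $\sigma$-algebras decrease.

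Regard $f$ as a function of $(x,\eps)$. The map $(x,\eps)\mapsto(X_k,\eps)$ preserves the measure, so $\mathbb E_kf=(P_kf)(X_k)$, where $P_k$ has the symbol $\prod_{j\le k}\cos(\pi N_j\xi)$. The average of $\mathbb E_kf$ over $\eps$ is then $P_k^2f=T_{R_k}f$. Hence $\sum\pm T_{\Delta_k}f$ is the average over $\eps$ of the martingale transform $\sum\pm(\mathbb E_{k-1}f-\mathbb E_kf)$, and the first assertion follows from D.~Burkholder's inequality \cite{Bu}. The second one follows from the first by Khintchine's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $A_k=8^{k(k+1)/2}$ and $N_k=A_kq_1\cdots q_k$, where the integers $q_k\ge2$ are chosen successively so large that
\begin{equation}\label{gauge}
\psi(t)\ge A_{k+1}t,\qquad0<t\le1/N_k,\ k\ge1 .
\end{equation}
Define
\[
D_k=\Big\{\sum_{j=1}^k\frac{d_j}{N_j}:\ d_j\in\{0,\dots,q_j-1\}\Big\},\qquad
F_k=\bigcup_{x\in D_k}\Big[x,x+\frac1{N_k}\Big].
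\]
The sets $D_k$ increase, the sets $F_k\subset[0,1/8]$ decrease, and $D=\bigcup_kD_k$ is a dense subset of $F=\bigcap_kF_k$. Since $N_kD_k\subset\Z$ and $q_{k+1}/N_{k+1}=8^{-k-1}/N_k$, the fractional part of $N_k\xi$ satisfies
\begin{equation}\label{frac}
\{N_k\xi\}\le8^{-k-1},\qquad\xi\in F_{k+1}.
\end{equation}
In particular,
\begin{equation}\label{Rlarge}
R_{k-1}(\xi)\ge1-\pi^2\sum_{j\ge1}64^{-j-1}\ge\frac12,\qquad\xi\in F_k .
\end{equation}

Let $\mu$ be the probability measure on $F$ which gives mass $A_k/N_k$ to each of the $q_1\cdots q_k$ intervals forming $F_k$. An interval $J$ of length $t\in[1/N_k,1/N_{k-1}]$, $k\ge2$, meets at most $3tN_k$ of them. By \eqref{gauge}, $\mu(J)\le3A_kt\le3\psi(t)$. Hence $\mathcal H^\psi(F)>0$.

Choose $x_k\in D_k$ in such a way that every point of $D$ occurs infinitely often in the sequence $\{x_k\}$, and set
\[
I_k=x_k+\Big(\frac1{4N_k},\frac3{4N_k}\Big),\qquad
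I'_k=x_k+\Big(\frac3{4N_k},\frac1{N_k}\Big),\qquad E=\bigcup_{k\ge1}I_k .
\]
The set $I_k\cup I'_k$ is contained in $F_k$, and by \eqref{frac} it does not meet $F_{k+1}$. So all these intervals are pairwise disjoint. Every neighborhood of a point of $D$ contains some $I_k\cup I'_k$. Therefore $F\subset\partial_eE$ and $\mathcal H^\psi(\partial_eE)>0$.

It remains to check that $\one_E\in M_p(\R)$. By \eqref{Rlarge} we have $\Delta_k\ge1/4$ on $I_k$, while $|\Delta_k'|\le\pi\sum_{j\le k}N_j\le2\pi N_k$. Write $I_k=(\alpha_k,\beta_k)$ and $t_k(\theta)=\alpha_k+\theta|I_k|$. Then
\[
u_k:=\frac{\one_{I_k}}{\Delta_k^2}=\Delta_k(\alpha_k)^{-2}\one_{I_k}+\int_0^1|I_k|\,(\Delta_k^{-2})'(t_k(\theta))\,\one_{(t_k(\theta),\beta_k)}\,d\theta,
\]
and the coefficients of the characteristic functions on the right-hand side are bounded by an absolute constant. For arbitrary intervals $J_k$, the map $(f_k)\mapsto(T_{\one_{J_k}}f_k)$ is bounded on $L^p(\R,\ell^2)$ by a constant depending only on $p$, see \cite[Chapter IV, \S4]{St1}. By Minkowski's inequality, the same is true of the map $(f_k)\mapsto(T_{u_k}f_k)$. Since $\one_E=\sum_k\Delta_ku_k\Delta_k$, for Schwartz functions $f,g$ we obtain
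\begin{align*}
\Big|\int T_{\one_E}f\,\bar g\Big|&=\Big|\sum_k\int T_{u_k}T_{\Delta_k}f\ \overline{T_{\Delta_k}g}\Big|\\
&\lesssim\Big\|\Big(\sum_k|T_{\Delta_k}f|^2\Big)^{1/2}\Big\|_p\,\Big\|\Big(\sum_k|T_{\Delta_k}g|^2\Big)^{1/2}\Big\|_{p'}\lesssim\|f\|_p\|g\|_{p'},
\end{align*}
where the last step is \eqref{sq}.
\end{proof}

\section{Examples and further remarks}\label{examples}

\subsection{Some classical fractal domains}

\begin{corollary}
The characteristic function of each of the following sets belongs to $M_p(\R^2)$ only for $p=2$:
\begin{itemize}
\item[{\rm (a)}] the von Koch snowflake domain;
\item[{\rm (b)}] the interior of the twin dragon;
\item[{\rm (c)}] the bounded Fatou component of $z^2+c$, when $c\ne0$ and this polynomial has an attracting fixed point in $\mathbb C$.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{domain}. The domains in (a) and (c) are quasidiscs. The boundary has dimension $\log4/\log3$ in the first case, and dimension greater than $1$ in the second one by a theorem of A.~Zdunik \cite{Z}.

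The twin dragon $T$ is a self-similar lattice tile which is the closure of its interior, and its boundary has dimension $1.52\ldots$ A point $\xi\in\partial T$ belongs to $T$ and to a neighboring tile. Subdividing both tiles, we find in each of them a similar copy of $T$ which contains $\xi$ and has diameter between $r/4$ and $r/2$. This gives \eqref{cork}.
\end{proof}

\subsection{The endpoint $\sigma=n-1$}

Let $\Omega=\bigcup_{j\ge0}(2^{-2j-1},2^{-2j})\times(0,1)^{n-1}$. This is a corkscrew set, and $\one_\Omega\in M_p(\R^n)$ for all $1<p<\infty$ by the Marcinkiewicz multiplier theorem. Its boundary has infinite $(n-1)$-dimensional measure. So one cannot take $\sigma=n-1$ in Theorem~\ref{domain}.

\subsection{Simply connected domains}

The corkscrew condition in Theorem~\ref{domain} cannot be replaced by simple connectivity.

\begin{proposition}
There exists a bounded simply connected domain $\Omega\subset\R^2$ such that $\one_\Omega\in M_p(\R^2)$ for all $1<p<\infty$ and $\partial_e\Omega$ has Hausdorff dimension $2$.
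\end{proposition}

\begin{proof}
Let $E$ be given by Theorem~\ref{sharp}, with $\psi(t)=t\log(1/t)$ for small $t$, so that $\partial_eE$ has dimension $1$. Consider the comb
\[
\Omega=\big((0,1)\times(0,\tfrac12)\big)\cup\big(E\times[\tfrac12,1)\big).
\]
Then $\one_\Omega$ is a sum of two tensor products of multipliers, and $\partial_e\Omega$ contains $\partial_eE\times[\frac12,1]$.
\end{proof}

\subsection{Not all blow-ups are symmetric}

Theorem~\ref{strat} provides one symmetric blow-up at each point outside a small set. One cannot require the same of every blow-up.

\begin{proposition}
There exists a function $m$ which belongs to $M_p(\R)$ for all $1<p<\infty$ and has a non-constant blow-up at every point of a set of Hausdorff dimension $1$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{constr}, with the same $\psi$ as above. By Lemma~\ref{rota}, $m=\sum_j(-1)^j\Delta_j$ belongs to every $M_p(\R)$. For each $k$ we can write
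\[
m(y)=\sum_{j<k}(-1)^j\Delta_j(y)+(-1)^kR_{k-1}(y)\big(\sin^2(\pi N_ky)+w_k(y)\cos^2(\pi N_ky)\big),
\]
where $w_k$ is real, has period $1/N_{k+1}$, and satisfies $|w_k|\le1$ and
\[
w_k(y)=-\sin^2(\pi N_{k+1}y)-w_{k+1}(y)\cos^2(\pi N_{k+1}y).
\]
In particular, the mean value of $w_k$ is at most $0$. The derivatives of $\sum_{j<k}(-1)^j\Delta_j$ and of $R_{k-1}$ are $O(N_{k-1})$, and $N_{k-1}/N_k\to0$. Let $\xi\in F$. By \eqref{frac} and \eqref{Rlarge}, a subsequence of $m_{\xi,1/N_k}$ converges weak$^*$ to a function
\[
\alpha+\lambda\big(\sin^2(\pi y)+\kappa\cos^2(\pi y)\big),\qquad|\lambda|\ge\tfrac12,\ \kappa\le0,
\]
which is not constant.
\end{proof}

\end{document}
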